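# Hsu's deformation theorem in higher dimensions for submanifolds of fixed degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Citti, Giovannardi and Ritoré showed that, near a strongly regular point of a submanifold of a graded manifold, every infinitesimal degree-preserving deformation comes from an actual one. We prove a global theorem under much weaker hypotheses: an algebraic finite type condition and the absence of abnormal multipliers. It holds in every dimension, step and degree, and it allows the constraints to be overdetermined. It contains their theorem, Hsu's theorem for curves, and integrability for Gromov's regular horizontal immersions. We also remove the two structural hypotheses from Giovannardi's theorem on ruled submanifolds.

## 1. Introduction

### 1.1. The problem and previous results

Let $N$ be a Riemannian manifold with subbundles $0=\mathcal H^0\subset\mathcal H^1\subset\dots\subset\mathcal H^s=TN$ satisfying $[\mathcal H^i,\mathcal H^j]\subset\mathcal H^{i+j}$. Let $\Phi:M\to N$ be a smooth immersion with $m=\dim M\ge1$, and put $F^i=d\Phi^{-1}(\mathcal H^i)$. The *pointwise degree* of $\Phi$ is
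$$\sum_i i(\dim F^i-\dim F^{i-1})=sm-\sum_{i<s}\dim F^i ,$$
and its maximum $d$ is the *degree*.

Following [CGR], an *admissible variation* is a smooth family $\Phi_t$ of immersions of degree $d$, equal to $\Phi$ at $t=0$ and outside a compact set. Its velocity solves a linear first order system, obtained by differentiating the components of degree $>d$ of the tangent $m$-vector. Compactly supported solutions of this system are *admissible fields*. An admissible field is *integrable* if it is the velocity of an admissible variation.

The best integrability results known to me are the following.

* **Curves** (Hsu [Hs]; see also [CGR2]). If the holonomy map is onto, or equivalently the adjoint system has no nonzero solution, all admissible fields are integrable.
* **Horizontal immersions** (Gromov [Gr1, Gr2]; see [Pa]). A subspace $S\subset\mathcal H^1$ is *regular* if the bracket map $\mathcal H^1\to\operatorname{Hom}(S,TN/\mathcal H^1)$ is onto. Horizontal immersions with regular tangent planes can be deformed by Gromov's implicit function theorem. That theorem requires a differential right inverse of the linearized operator.
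* **General degree** ([CGR, Theorem 7.2]). Admissible fields supported near a strongly regular point are integrable. The definition is recalled in §8.1.
* **Ruled submanifolds** (Giovannardi [Gi]). Here one tangent direction has degree $\iota<s$ and the others have degree $s$. A holonomy condition gives integrability, provided that $\operatorname{rank}(\mathcal H^s/\mathcal H^{s-1})=m-1$ and $\iota\ge s-3$.

Both [CGR] and [Gi] point out the lack of a general analogue of Hsu's theory in higher dimensions. In [Gi] the compatibility conditions of the system are named as the main difficulty.

### 1.2. Definitions

Except in §8.1, we assume that the pointwise degree is constant. In general one restricts to the open set where it is maximal. By semicontinuity the $F^i$ are then subbundles.

For $p\in M$, let $\mathfrak g=\bigoplus\mathcal H^i/\mathcal H^{i-1}$ be the graded symbol Lie algebra at $\Phi(p)$. It has the subalgebra $\mathfrak m=\bigoplus F^i/F^{i-1}$, and $\nu=\mathfrak g/\mathfrak m$ is a graded $\mathfrak m$-module.

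Let $C^k=\Lambda^k\mathfrak m^*\otimes\nu$, with the Chevalley–Eilenberg differential $\partial$. A cochain has *weight* $w$ if it maps $\mathfrak m_{i_1}\times\dots\times\mathfrak m_{i_k}$ to $\nu_{i_1+\dots+i_k+w}$. The subscript $+$ denotes the part of positive weight. Since $\partial$ preserves weight, we can put
$$Q=\ker(\partial:C^1_+\to C^2_+),\qquad H^1_+=Q/\partial\nu .$$
Let $\Pi:C^1_+\to Q$ be the orthogonal projection.

The metric identifies $\mathfrak m$ with $TM$. It identifies $\nu$ with the complement $E=\bigoplus E_i$ of $TM$, where $E_i$ is the orthogonal complement of $\mathcal H^{i-1}+F^i$ in $\mathcal H^i$.

Take homogeneous frames $e_j$ of $TM$ and $e_a$ of $E$, of weights $w_j$ and $w_a$. Extend them to a frame of $TN$ adapted to the filtration, with structure functions $c^A_{BC}$. Tangent fields are always admissible [CGR, Proposition 5.5]. As we check in §3, a compactly supported section $f$ of $E$ is admissible exactly when $Lf=0$, where
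$$L:\Gamma(E)\to\Gamma(C^1_+),\qquad (Lf)^a_j=e_jf^a+\sum_b c^a_{jb}f^b\quad(w_a>w_j).$$

An **abnormal multiplier** is a smooth section $\lambda$ of $C^1_+$ with $\partial\lambda=0$ and $L^*\lambda=0$.

Let $U$ be the graded universal enveloping algebra of $\mathfrak m$. We say that $\Phi$ is of **finite type** at $p$ if the map
$$\sigma:\nu\otimes U\to Q\otimes U,\qquad \sigma(f\otimes a)=\partial f\otimes a+\sum_j\Pi(e^j\otimes f)_+\otimes e_ja$$
has finite-dimensional cokernel.

Every curve is of finite type. For a horizontal immersion with $s=2$, finite type means that every complex *hyperplane* of the tangent plane is regular (§8.2). Admissibility and integrability do not depend on the metric, so any metric may be used to check the hypotheses for integrability below.

### 1.3. Results

**Theorem A.** *Let $K\subset M$ be a compact connected domain with smooth, possibly empty, boundary. Suppose that $\Phi$ is of finite type at every point of $K$.*

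1. *The abnormal multipliers on $K$ form a finite-dimensional space. A multiplier vanishing on a nonempty open subset of $K$ is zero.*
2. *If this space is zero, every admissible field supported in $K$ is the velocity of a smooth admissible variation equal to $\Phi$ outside $K$.*
3. *If this space is zero, $\Phi$ is stationary for the degree $d$ area under admissible variations supported in $K$ if and only if $\mathbf h=L^*\lambda$ for some, necessarily unique, $\lambda\in C^\infty(K,Q)$.*

Here $\mathbf h$ is the orthogonal projection to $E$ of the mean curvature vector of [CGR, §8]. Thus the first variation of area is $\int\langle\mathbf h,f\rangle$, where $f$ is the $E$-component of the velocity.

**Corollary B.**

1. *If $H^1_+=0$ on the support of an admissible field, the field is integrable within any neighbourhood of its support.*
2. *If $\Phi$ is of finite type on $K$ and $H^1_+=0$ at a single point of $K$, every admissible field supported in $K$ is integrable.*

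Ruled submanifolds need not be of finite type. For them we prove the following.

**Theorem C.** *Let $K=[0,1]\times Y$ be a closed coordinate box in $M$, with coordinates $(x,y)$. Suppose that near $K$ we have $F^i=0$ for $i<\iota$ and $F^i=\mathbb R\partial_x$ for $\iota\le i<s$. Suppose that the ordinary differential system $L^*\lambda=0$ has no nonzero solution on any leaf $[0,1]\times\{y\}$. Then every admissible field supported in the interior of $K$ is integrable.*

The hypothesis is the leafwise form of Hsu's condition (cf. [Gi, Theorem 5.8]). There is no restriction on $\iota$ or on the ranks.

Section 8 recovers the earlier theorems. It also gives examples covered by Theorem A in which $L$ has no differential right inverse of any order, and it shows that neither hypothesis of Theorem A(2) can be omitted. The hypotheses are not claimed to be necessary for each individual immersion.

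**Sources of ideas.** Finite type is a weighted variant of the finite-dimensional cokernel condition of [IMOT], and is related to weighted prolongation as developed by Morimoto and Neusser. Inverting weight-triangular operators by finite series is Rumin's device [Ru]. Lie algebra cohomology in positive weight is used for projective rigidity in [LR]. We also use a paraproduct in the manner of Bony, and the usual proof of the compactly supported Poincaré lemma.

## 2. An algebraic lemma

Grade $C^k_+\otimes U$ by the weight plus the degree in $U$. Then $\sigma$ is a degree-preserving map of right $U$-modules.

**Lemma 1.** *If $\Phi$ is of finite type at $p$, then near $p$ the spaces $Q$ form a smooth bundle, and there is $k\ge s$ such that $\sigma$ is onto in all degrees $>k$. If $H^1_+=0$ at $p$, then $\Phi$ is of finite type at $p$, and $H^1_+=0$ near $p$.*

*Proof.* The Chevalley–Eilenberg differential with coefficients in $\nu\otimes U$ is
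$$\delta(c\otimes a)=\partial c\otimes a+\sum_j (e^j\wedge c)\otimes e_ja .$$
It does not raise the weight of the first factor, so it induces a differential on the quotient $C^\bullet_+\otimes U$.

Let $Z\subset C^1_+$ be a graded subspace on which $\partial$ is injective. Let $\sigma^Z:\nu\otimes U\to(C^1_+/Z)\otimes U$ be induced by $\delta$. For $Z=Q^\perp$ this is $\sigma$.

We claim that if $\operatorname{coker}\sigma^Z$ is finite-dimensional, then $Z\oplus Q=C^1_+$. Enlarge $Z$ to a graded complement $Z'$ of $Q$. Looking at terms of lowest degree in $U$ shows that $\delta$ is injective on $Z'\otimes U$. Since $\delta^2=0$, this space meets $\operatorname{im}\delta$ trivially. Hence $(Z'/Z)\otimes U$ injects into $\operatorname{coker}\sigma^Z$. As $\dim U=\infty$, we get $Z'=Z$.

Now extend $Q_p^\perp$ to a graded subbundle $Z$ near $p$ on which $\partial$ is injective. Choose $k\ge s$ so that $\sigma^Z$ is onto at $p$ in degrees $>k$. In Poincaré–Birkhoff–Witt bases, $\sigma^Z$ is a smooth matrix function in each degree. It therefore remains onto near $p$ in degrees $k+1,\dots,k+s$.

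Every element of higher degree is a sum of elements $ze_j$, with $z$ of smaller degree that is still greater than $k$. By induction, $\sigma^Z$ is onto in all degrees $>k$ near $p$. The claim shows that $Q$ has constant rank there. We may therefore repeat the argument with $Z=Q^\perp$, which proves the first assertion.

Suppose $\partial\nu=Q$ at $p$. For homogeneous $f$, the element $\sigma(f\otimes a)$ equals $\partial f\otimes a$ plus terms whose first factor has lower weight. Induction on weight shows that $\sigma$ is onto. Thus $Q$ is a bundle near $p$, and $\partial:\nu\to Q$ remains onto nearby. ∎

## 3. The nonlinear equation

Pulling back by the exponential map, we may assume that $N$ is a fibrewise star-shaped neighbourhood of the zero section of $\pi:E\to M$. Choose a filtration-preserving isomorphism
$$(\omega,\theta):TN\to\pi^*(TM\oplus E)$$
equal to the identity along $M$. Radial parallel transport for a connection preserving the filtration provides one. Fix also a grading-preserving connection $\nabla$ on $TM\oplus E$.

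For a $C^1$-small section $u$ of $E$, the map $\alpha=u^*\omega$ is an automorphism of $TM$. Write
$$u^*\theta=A\alpha,\qquad P=P(u)=A_+\in\Gamma(C^1_+),\qquad X_\xi=\alpha^{-1}\xi\quad(\xi\in TM).$$
The tangent plane to the graph of $u$ corresponds to the graph of $A$. Its intersection with $\mathcal H^i$ has dimension at most $\dim F^i$, with equality exactly when $AF^i\subset\bigoplus_{l\le i}E_l$. Therefore **the graph of $u$ has constant pointwise degree $d$ if and only if $P(u)=0$.**

Put $\theta_u=\theta-\pi^*(A-P)\,\omega$ and $\eta_u=(\omega,\theta_u)$. This coframe still preserves the filtration, and $u^*\eta_u=(\alpha,P\alpha)$.

Define a skew bilinear map $c_u=(c_u^\top,c_u^E)$ on $TM\oplus E$ by evaluating, along the graph of $u$,
$$c_u(\eta_uY,\eta_uY')=-d^\nabla\eta_u(Y,Y')=\eta_u[Y,Y']-\nabla_Y(\eta_uY')+\nabla_{Y'}(\eta_uY).$$
It depends smoothly on the 2-jet of $u$. It sends weights $(i,j)$ to weights $\le i+j$. At $u=0$, its component of weight $i+j$ is the bracket of $\mathfrak g$.

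Write $\tilde\xi=\xi+P\xi$. Pulling $d^\nabla\eta_u$ back by $u$ gives
$$\alpha[X_\xi,X_\zeta]=\nabla_{X_\xi}\zeta-\nabla_{X_\zeta}\xi+c_u^\top(\tilde\xi,\tilde\zeta),\tag{1}$$
$$(\nabla_{X_\xi}P)\zeta-(\nabla_{X_\zeta}P)\xi-Pc_u^\top(\tilde\xi,\tilde\zeta)+c_u^E(\tilde\xi,\tilde\zeta)=0.\tag{2}$$

Define $L_uf$ and $B_uh$ to be the positive-weight parts of the cochains
$$\xi\mapsto\nabla_{X_\xi}f+c_u^E(\xi,f),$$
$$(\xi,\zeta)\mapsto(\nabla_{X_\xi}h)\zeta-(\nabla_{X_\zeta}h)\xi+c_u^E(\xi,h\zeta)-c_u^E(\zeta,h\xi)-hc_u^\top(\xi,\zeta),$$
respectively. At $u=0$ the connection terms in the first expression cancel, so $L_0=L$.

The cochain $c_u^E(\xi,\zeta)$ has no positive-weight part. Hence (2) gives the Bianchi identity
$$B_uP=q_u(P,P).\tag{3}$$
Here $q_u$ is a bilinear bundle map depending smoothly on the 2-jet of $u$. The cubic term has been absorbed in its coefficients.

Next we linearize $P$. Let $u_t=u+tv$, and let $(\tau,f)$ be the image under $\eta_u$ of the velocity of $u_t$ at $t=0$. Then $f=\Lambda_uv$, where $\Lambda_u$ is a bundle automorphism depending on the 1-jet of $u$, and $\Lambda_0=I$.

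Differentiate $u_t^*\theta_u=(A(u_t)-A(u)+P(u))\,\alpha(u_t)$ at $t=0$. Cartan's formula gives
$$\dot A\xi+P\dot\alpha(X_\xi)=\nabla_{X_\xi}f+c_u^E(\tilde\xi,\tau+f).$$
By (2), every term of $c_u^E(\xi,\tau)$ contains a factor $P$ or $\nabla P$. Thus
$$DP(u)v=L_u\Lambda_uv+\text{terms bilinear in the 1-jets of }P(u)\text{ and }v,\tag{4}$$
with coefficients depending smoothly on a jet of $u$.

In particular $DP(0)=L$. The tangent $m$-vector is proportional to $\bigwedge_j(e_j+Ae_j)$. To first order at $A=0$, its nonzero components of degree $>d$ are the entries of $A_+$, up to sign. So $Lf=0$ is the admissibility system of [CGR].

## 4. Eliminating the compatibility conditions

In §§4–6 we assume that $\Phi$ is of finite type on $K$. By Lemma 1, $Q$ and $Z=Q^\perp$ are smooth bundles near $K$.

### 4.1. Tame tools

Let $\Gamma_K(W)$ be the space of smooth sections of a bundle $W$ supported in $K$, with the $C^n$ norms $\|\cdot\|_n$. We use these results of Hamilton [Ha].

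* The spaces $\Gamma_K(W)$ are tame (§II.1.3). Nonlinear differential operators, and compositions of smooth tame maps, are smooth tame (§II.2).
* If a smooth tame family of linear maps has a continuous tame family of inverses, the inverses are smooth tame (Theorem II.3.1.1).
* **Implicit function theorem with quadratic error** (Theorem III.3.3.1). Let $\mathcal F(v,t)$ be a smooth tame map between tame spaces, with $\mathcal F(v_0,t_0)=0$. Suppose that near $(v_0,t_0)$ there are smooth tame maps $\mathcal R(v,t)h$, linear in $h$, and $\mathcal E(v,t)\{h',h\}$, bilinear in $h',h$, such that
$$D_v\mathcal F(v,t)\,\mathcal R(v,t)h=h+\mathcal E(v,t)\{\mathcal F(v,t),h\}.$$
Then there is a smooth map $v(t)$, defined near $t_0$, with $\mathcal F(v(t),t)=0$.

From now on $u$ ranges over a sufficiently small neighbourhood of $0$ in $\Gamma_K(E)$.

Call a smooth tame family $S_u$ of linear operators on $\Gamma_K(W)$ *regularizing* if there are $r_0,r$ such that, for all $n$,
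$$\|S_uh\|_n\le C_n(1+\|u\|_{n+r})\|h\|_{r_0},$$
and $S_u$ depends continuously on $u$ in the corresponding operator norms.

**Lemma 2.** *Let $S_u$ be regularizing, and suppose that $I-S_0$ is invertible on the $\|\cdot\|_{r_0}$-completion of $\Gamma_K(W)$. Then $I-S_u$ has a smooth tame inverse on $\Gamma_K(W)$ for small $u$.*

*Proof.* On the completion, the inverses $W_u$ exist for small $u$, are uniformly bounded, and depend continuously on $u$. The identity $W_uh=h+S_uW_uh$ shows that they preserve $\Gamma_K(W)$ and form a continuous tame family there. Smoothness follows from the second result quoted above. ∎

### 4.2. The cocycle part of $P$ determines $P$

**Proposition 3.** *There is a smooth tame family of linear maps $\Sigma_u:\Gamma_K(Q)\to\Gamma_K(C^1_+)$ such that*
$$P(u)=\Sigma_u\,\Pi P(u).$$

*Proof.* Write $B_u=\partial_u+N_u$, where $\partial_u$ is a weight-preserving bundle map with $\partial_0=\partial$, and $N_u$ is a differential operator that strictly lowers weight.

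For small $u$, the map $\partial_u|_Z$ has a weight-preserving left inverse $\rho_u$, depending smoothly on the 2-jet of $u$. The operator $\rho_uN_u$ is nilpotent. Hence
$$G_u=\sum_{i=0}^{s}(-\rho_uN_u)^i\rho_u$$
is a differential left inverse of $B_u$ on sections of $Z$. Applying this to $P-\Pi P$ and using (3), we obtain
$$P=(I-G_uB_u)\Pi P+b_u(j^rP\otimes j^rP).\tag{5}$$
Here $j^r$ is the $r$-jet for some fixed $r$, and $b_u$ is a bundle map depending smoothly on a jet of $u$.

We now write the quadratic term as a regularizing operator applied to $P$. By definition, a tame space is a tame direct summand of a space of Banach-valued sequences with norms $\sum_i e^{ni}|x_i|$. The coordinate projections therefore induce operators $\Delta_i$ on $\Gamma_K(C^1_+)$ with $\sum_i\Delta_ih=h$ and, for a fixed $r_0$,
$$\|\Delta_ih\|_n\le C_{n,l}\,e^{i(n-l+r_0)}\|h\|_{l+r_0}\qquad(n,l\ge0).$$
Define
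$$\Theta(g,h)=\sum_{i'\le i}j^r\Delta_ig\otimes j^r\Delta_{i'}h+\sum_{i'<i}j^r\Delta_{i'}h\otimes j^r\Delta_ig .$$
By the Leibniz rule, each summand has $C^n$ norm at most
$$Ce^{i(n+2r+2r_0-l)}\|g\|_{l+r_0}\|h\|_{r_0}.$$
Taking $l=n+2r+2r_0+1$ shows that the series converges and that
$$\|\Theta(g,h)\|_n\le C_n\|g\|_{n+2r+3r_0+1}\|h\|_{r_0}.$$
Moreover $\Theta(g,g)=j^rg\otimes j^rg$.

Thus $S_uh=b_u\Theta(P(u),h)$ is regularizing, and $S_0=0$. Equation (5) reads $(I-S_u)P=(I-G_uB_u)\Pi P$. Lemma 2 completes the proof. ∎

For families of linear maps, write $\equiv$ if their difference has the form $h\mapsto\mathcal E(u)\{P(u),h\}$, with $\mathcal E$ smooth tame and bilinear in the braces. This relation is preserved by sums and by composition on either side with smooth tame linear families. At $u=0$ it is equality.

Put $D_u=\Pi L_u$. Differentiating the identity of Proposition 3 at $0$ gives $L=\Sigma_0D_0$. Hence
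$$\ker D_0=\ker L\quad\text{on }\Gamma_K(E).\tag{6}$$

## 5. A parametrix

**Proposition 4.** *There is a smooth tame family $R'_u:\Gamma_K(Q)\to\Gamma_K(E)$ such that*
$$D_uR'_u\equiv I-S'_u .$$
*Here $S'_u$ is an integral operator whose kernel $\kappa_u(x,y)$ is smooth on $K\times K$, is a smooth tame function of $u$, and vanishes for $x$ near $\partial K$. In particular, $S'_u$ is regularizing with $r_0=0$.*

*Proof.* Around a point of $K$ choose a small coordinate cube $O=[-1,1]^m$ centred at that point, such that $K\cap O$ is $O$ or $O\cap\{x_1\ge0\}$. We may assume that Lemma 1 holds on $O$ with a fixed $k$.

Choose homogeneous orthonormal frames $e_j$, $e_a$, $q_\beta$ of $TM$, $E$, $Q$, and put $X_j=X_{e_j}$. A *coefficient* will mean a smooth function of $x$ and of a finite jet of $u$.

**Step 1: reduction to a connection.** For a multi-index $I$, write $e_I=e_1^{I_1}\cdots e_m^{I_m}\in U$ and $X^I=X_1^{I_1}\cdots X_m^{I_m}$. To the basis elements $y=e_a\otimes e_I$ and $z=q_\beta\otimes e_I$ associate the operators on scalar functions
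$$\hat y\varphi=e_aX^I\varphi,\qquad \hat z\varphi=q_\beta X^I\varphi .$$
A *term of degree $n$* is an operator $\hat z\circ b$, where $\deg z=n$ and $b$ is multiplication by a coefficient.

By (1),
$$[X_i,X_j]\equiv\sum_{w_l\le w_i+w_j}\gamma^l_{ij}X_l .$$
At $u=0$, the coefficients with $w_l=w_i+w_j$ are the structure constants of $\mathfrak m$. Modulo $\equiv$, we can therefore reorder products of the $X_j$ without raising the degree. Moving a coefficient to the right produces only additional terms of lower degree. The formula for $L_u$ now gives, for $\deg y=n$,
$$D_u\hat y\equiv\sum_{\deg z=n}\hat z\circ\sigma_{zy}(u)+\text{terms of degree}<n,$$
where $(\sigma_{zy}(0))$ is the matrix of $\sigma$ in degree $n$.

For $k<n\le k+s$ and small $u$, this matrix has a right inverse whose entries are coefficients. Descending induction on the degree gives:

$(*)$ *Every term of degree $\le k+s$ is $\equiv$ to $D_u\circ(\text{a differential operator})$ plus terms of degree $\le k$.*

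Let $\mathcal W$ be the vector space with basis the $z$ of degree $\le k$. For a $\mathcal W$-valued function $\varphi$, put $J_u\varphi=\sum_z\hat z\varphi_z$. Since $k\ge s$, a section $h$ of $Q=Q\otimes1$ is such a function, and $J_uh=h$.

Each $\partial_{x_i}$ is a combination of the $X_j$. So $\hat z\circ\partial_{x_i}$ is $\equiv$ to a sum of terms of degree $\le k+s$ whenever $\deg z\le k$. By $(*)$, there are matrices of coefficients $\Omega_i$ and differential operators $R_i$, depending on $u$, with
$$J_u(\partial_{x_i}-\Omega_i)\equiv D_uR_i,\qquad i=1,\dots,m.\tag{7}$$

**Step 2: transport.** Let $Y_i$ solve $\partial_{x_i}Y_i=\Omega_iY_i$, with $Y_i=I$ on $\{x_i=0\}$. Differentiating this equation and using Gronwall's inequality and interpolation gives $\|Y_i^{\pm1}\|_n\le C_n(1+\|\Omega_i\|_n)$ when $\|\Omega_i\|_0$ is bounded. The derivative of $Y_i$ in the direction $\dot\Omega$ is $Y_i\int_0^{x_i}Y_i^{-1}\dot\Omega Y_i$. Hence $Y_i^{\pm1}$ are smooth tame functions of $u$.

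Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Integrating in the $i$-th variable only, set
$$\mathcal I_i\varphi=Y_i\Big(\int_{-1}^{x_i}Y_i^{-1}\varphi-\chi(x_i)\int_{-1}^1Y_i^{-1}\varphi\Big),\qquad
\mathcal M_i\varphi=\chi'(x_i)\,Y_i\int_{-1}^1Y_i^{-1}\varphi .$$
Both operators preserve the property of being supported in the box $K\cap O'$, where $O'=[-\frac12,\frac12]^m$. They satisfy
$$(\partial_{x_i}-\Omega_i)\mathcal I_i=I-\mathcal M_i .$$
Telescoping and (7) give
$$D_u\sum_{i=1}^mR_i\mathcal I_i\mathcal M_{i-1}\cdots\mathcal M_1\equiv J_u-J_u\mathcal M_m\cdots\mathcal M_1 .\tag{8}$$

Put $x^{(i)}=(x_1,\dots,x_i,y_{i+1},\dots,y_m)$. The kernel of $\mathcal M_m\cdots\mathcal M_1$ is the ordered product, from $i=m$ down to $i=1$, of the matrices
$$\chi'(x_i)\,Y_i(x^{(i)})\,Y_i(x^{(i-1)})^{-1}.$$
It is smooth in $(x,y)$, smooth tame in $u$, and supported in $x\in[\frac14,\frac12]^m$. Applying $J_u$ preserves these properties.

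**Step 3: patching.** Cover $K$ by the interiors of finitely many cubes $O'$, and take a subordinate partition of unity $\{\psi\}$. For $h\in\Gamma_K(Q)$, apply (8) to each $\psi h$ and add. Since $J_u(\psi h)=\psi h$, this gives $R'_u$ and $S'_u$. ∎

## 6. Proofs of Theorem A and Corollary B

**Proof of A(1).** Let $\mathcal B$ be the $C^0$-completion of $\Gamma_K(Q)$. The operator $S'_0$ is compact on $\mathcal B$, so $I-S'_0$ is Fredholm of index zero.

Let $\lambda\in\mathcal B^*$ annihilate $D_0\Gamma_K(E)$. Proposition 4 gives $\lambda=\lambda\circ S'_0$. Hence $\lambda$ lies in a fixed finite-dimensional space and is represented by a smooth section of $Q$ over $K$. Since $\langle D_0f,\lambda\rangle=\langle Lf,\lambda\rangle$, this section is an abnormal multiplier. Conversely, every abnormal multiplier annihilates $D_0\Gamma_K(E)$. So the multipliers are exactly the annihilator of $D_0\Gamma_K(E)$ in $\mathcal B^*$, and they form a finite-dimensional space.

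For a multiplier $\lambda$, put $\mu=J_0^*\lambda$ in a cube $O$. By (7),
$$\partial_{x_i}\mu+\Omega_i^{\mathsf T}\mu=0\quad\text{on }K\cap O,\qquad i=1,\dots,m.$$
Up to the volume density, the components of $\lambda$ are among those of $\mu$. If $\lambda$ vanishes on an open subset of $K\cap O$, so does $\mu$. Uniqueness for ordinary differential equations then gives $\mu=0$ on $K\cap O$. Connectedness of $K$ finishes the proof.

**Proof of A(2).** If there are no nonzero multipliers, $D_0\Gamma_K(E)$ is dense in $\mathcal B$. It therefore contains a complement of the range of $I-S'_0$.

Since the index is zero, there is a continuous finite-rank map $R'':\mathcal B\to\Gamma_K(E)$ such that $I-S'_0+D_0R''$ is invertible on $\mathcal B$. To construct it, project onto $\ker(I-S'_0)$, and send a basis of this kernel to $D_0$-preimages of a basis of the complement.

The family $S''_u=S'_u-D_uR''$ is regularizing. By Lemma 2,
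$$R_u=(R'_u+R'')(I-S''_u)^{-1}$$
is smooth tame, and $D_uR_u\equiv I$.

Put $\mathcal A=\Pi P:\Gamma_K(E)\to\Gamma_K(Q)$, defined near $0$. By (4), $D\mathcal A(u)\Lambda_u^{-1}R_u\equiv I$. Proposition 3 expresses the factor $P(u)$ in the error through $\mathcal A(u)$. Thus
$$D\mathcal A(u)\Lambda_u^{-1}R_uh=h+\mathcal E(u)\{\mathcal A(u),h\},\tag{9}$$
with $\mathcal E$ smooth tame.

Let $f\in\Gamma_K(E)$ satisfy $Lf=0$. With $u=tf+t^2v$, define the smooth tame map
$$\mathcal F(v,t)=D_0v+\int_0^1(1-\tau)\,D^2\mathcal A(\tau u)\{f+tv,f+tv\}\,d\tau .$$
Taylor's formula gives $\mathcal A(u)=t^2\mathcal F(v,t)$. Consequently $D_v\mathcal F(v,t)=D\mathcal A(u)$, by continuity also at $t=0$. Moreover $\mathcal F(v_0,0)=0$ for
$$v_0=-\tfrac12R_0D^2\mathcal A(0)\{f,f\}.$$

By (9), Hamilton's theorem applies with approximate inverse $\Lambda_u^{-1}R_u$ and error $t^2\mathcal E(u)$. It gives a smooth curve $v(t)$ such that $u_t=tf+t^2v(t)$ satisfies $\mathcal A(u_t)=0$. Proposition 3 then gives $P(u_t)=0$.

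The graphs of $u_t$ form an admissible variation, supported in $K$, with velocity $f$. A general admissible field is the sum of such an $f$ and a tangent field. Precomposing with the flow of the tangent field completes the proof.

**Proof of A(3).** If $\mathbf h=L^*\lambda$, the first variation vanishes on every admissible field supported in $K$.

Conversely, let $\Phi$ be stationary. By A(2) and (6), $\int\langle\mathbf h,f\rangle=0$ for all $f\in\ker D_0$. Define $\lambda(g)=\int\langle\mathbf h,R_0g\rangle$ on $\Gamma_K(Q)$. Since $f-R_0D_0f\in\ker D_0$, we have
$$\lambda(D_0f)=\int\langle\mathbf h,f\rangle\qquad\text{for all }f\in\Gamma_K(E).$$
Proposition 4 now gives
$$\lambda(g)=\int\langle\mathbf h,R'_0g\rangle+\lambda(S'_0g).$$
The first term is represented by a smooth section, because the transposes of the operators in (8) preserve smoothness. So is the second, because $S'_0$ has a smooth kernel. Thus $\lambda\in C^\infty(K,Q)$ and $L^*\lambda=\mathbf h$. Two solutions differ by an abnormal multiplier, which gives uniqueness. ∎

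**Proof of Corollary B.** By Lemma 1, the set where $H^1_+=0$ is open, and $\Phi$ is of finite type there. On this set, $D_0$ is the surjective bundle map $\partial:E\to Q$ plus a weight-lowering operator. A finite Neumann series gives a differential right inverse of $D_0$. Taking adjoints shows that every multiplier vanishes on this set.

For (1), enclose the support in a small compact smooth domain inside this set, and apply A(2) to each component. For (2), use A(1) and then A(2). ∎

## 7. Proof of Theorem C

Use the tubular neighbourhood of §3, and extend $\partial_x$ to a section $X$ of $\mathcal H^\iota$. Along each leaf, $f'=[X,f]\bmod TM$ defines a connection on $E$. The operator $Lf$ is the component of $f'$ in $\bigoplus_{i>\iota}E_i$.

A *control* is a section $b=\sum_{w_a\le\iota}b^ae_a$ over $K$ that vanishes near $x=0$ and $x=1$. For small $b$, solve
$$\partial_x\Psi_b=\Big(X+\sum b^a(x,y)e_a\Big)(\Psi_b),\qquad\Psi_b(0,y)=(0,y).$$
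Then $\Psi_b$ is an immersion with a tangent direction in $\mathcal H^\iota$. By semicontinuity, its pointwise degree is that of $\Phi$. The $E$-component $f_b$ of $\partial_t\Psi_{tb}|_{t=0}$ solves $f_b'=b$ with $f_b(0,y)=0$.

For each $y$, the map $b\mapsto f_b(1,y)$ is onto. Indeed, extend a covector annihilating its image to a parallel covector field $\lambda$ along the leaf. Then $\int_0^1\lambda(b)\,dx=0$ for all $b$, so $\lambda$ annihilates $\bigoplus_{i\le\iota}E_i$. Up to the volume density, $\lambda$ solves the adjoint system on that leaf, and hence is zero.

Trivialize $E$ over $K$. By compactness of $Y$, finitely many controls give surjectivity at every $y$. Combining them with coefficients smooth in $y$, we obtain controls $b_z$, linear in $z\in\mathbb R^{\operatorname{rank}E}$, with $f_{b_z}(1,y)=z$.

Let $f$ be admissible and supported in the interior of $K$. Then $b=f'$ is a control, and $f_b=f$. The finite-dimensional implicit function theorem, with parameters $(y,t)$, gives a unique small smooth $z(y,t)$ such that
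$$\Psi_{tb+b_{z(y,t)}}(1,y)\in M .$$
We have $z(y,0)=0$. Also $\partial_tz(y,0)=0$, because $f(1,y)=0$. By uniqueness, $z=0$ for $y$ near $\partial Y$.

Near $x=0$ and $x=1$ the curves follow $X$, which is tangent to $M$, so they lie in $M$. For small $t$, the resulting immersions therefore parametrize graphs of sections $u_t$ that vanish near $\partial K$, with $\partial_tu_t|_{t=0}=f$. Extend these sections by zero, and treat the tangential part as in §6. ∎

## 8. Earlier theorems and examples

### 8.1. Strong regularity

Let $\ell$ be the number of basis $m$-vectors of degree $>d$. Let $\iota_0$ be the least $i$ such that $F^i\ne0$ throughout a small neighbourhood of $p$. On sections of $\mathcal H^{\iota_0}$, the $\ell$ admissibility equations involve no derivatives. In [CGR], $\Phi$ is called *strongly regular* at $p$ if the resulting matrix has rank $\ell$ at $p$. The pointwise degree at $p$ may be smaller than $d$. If $\ell=0$ there is no constraint.

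**Proposition 5.** *Let $\Phi$ be strongly regular at $p$, with $\ell>0$. Then there is $w$ such that, near $p$, the condition "degree $\le d$" and its linearization coincide with the fixed-degree condition for the two-step filtration $\mathcal H^w\subset TN$ and its linearization. For this filtration, $\Phi$ has constant pointwise degree near $p$, and $H^1_+=0$.*

*Proof.* Let $d-e$ be the pointwise degree at $p$. Choose an adapted frame $(e_j,e_a)$ in which the $e_j$ span the tangent plane at $p$. Nearby planes are graphs of matrices $(A^a_j)$, and their Plücker coordinates of degree $>d$ are minors of $A$.

Strong regularity forces these $\ell$ minors to have independent differentials at $A=0$. So they are all single entries, indexed by
$$S=\{(j,a):w_a-w_j>e\}.$$
In particular no $2\times2$ minor has degree $>d$, which gives
$$(j,a)\in S,\quad k\ne j,\quad b\ne a\quad\Longrightarrow\quad w_b<w_k.\tag{10}$$

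Thus any two elements of $S$ share an index. So $S$ lies in one row or one column, and is a product $J\times I$. Every weight indexed by $J\cup I^c$ is smaller than every weight indexed by $J^c\cup I$. For $I^c$ and $J^c$ this is (10), and the other three comparisons follow from the definition of $S$.

Let $w$ be the largest weight indexed by $J\cup I^c$. The equations $A^a_j=0$ for $(j,a)\in S$ say exactly that the plane meets $\mathcal H^w$ in dimension $|J|$. This identifies the two constraints and their linearizations.

Finally, $\iota_0\le w$. For the two-step filtration, $L$ acts on sections of $E_1$ as $\partial$. Strong regularity therefore gives $\partial\nu=C^1_+$. ∎

Corollary B(1) thus contains [CGR, Theorem 7.2], including at points of lower degree. The proof also shows how restrictive strong regularity is: it forces $|J|=1$ or $|I|=1$. Even Legendrian surfaces violate (10).

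### 8.2. Curves and horizontal immersions

If $m=1$, then $Q=C^1_+$. The formula for $\sigma$ lets us lower any positive power of $e_1$, so $Q\otimes1$ spans the cokernel. Every curve is therefore of finite type, and Theorem A(2) becomes Hsu's theorem.

Let $\Phi$ be tangent to a distribution $\mathcal H$, and use the filtration $\mathcal H\subset TN$. Then $C^2_+=0$ and $Q=\operatorname{Hom}(TM,TN/\mathcal H)$. The condition $H^1_+=0$ is exactly Gromov's regularity.

In this case $U$ is a polynomial ring. By the Nullstellensatz, the graded module $\operatorname{coker}\sigma$ is finite-dimensional exactly when its fibre at every nonzero complex covector $\xi$ vanishes. That fibre is the cokernel of the bracket map
$$\mathcal H_{\mathbb C}\to\operatorname{Hom}\big(\ker\xi,(TN/\mathcal H)_{\mathbb C}\big).$$
This is the hyperplane criterion stated in §1.2.

### 8.3. Overdetermined examples in higher step

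Let $\mathfrak m$ and $\mathfrak k$ be any finite-dimensional positively graded Lie algebras. Let $\mathrm{Pol}_{<w}$ be the polynomials on $\exp\mathfrak m$ of weighted degree $<w$. Put
$$\nu=\bigoplus_w\mathfrak k_w\otimes\mathrm{Pol}_{<w},$$
with the pointwise bracket. Give weight $w-i$ to $\mathfrak k_w$-valued homogeneous polynomials of degree $i$. Left-invariant vector fields act on $\nu$ by derivations, so $\mathfrak g=\mathfrak m\ltimes\nu$ is a graded Lie algebra.

For the submanifold $\exp\mathfrak m\subset\exp\mathfrak g$, the complex $C^\bullet_+$ is the sum over $w$ of the $\mathfrak k_w$-valued polynomial de Rham complexes in homogeneous degrees $<w$. The Poincaré lemma gives $H^1_+=0$, so every admissible field is integrable. The Neumann series in the proof of Corollary B shows that the component of an admissible field in $\ker\partial\cong\mathfrak k$ can be prescribed freely.

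If $m\ge2$ and $\mathfrak k$ has a sufficiently high weight, then $C^2_+\ne0$ and $B_0\ne0$. By (3), $B_0L=0$. So $L$ is not even locally surjective, and it has no right inverse.

### 8.4. Integrability for a purely global reason

Let $M\subset\mathbb R^m$ be open, with $m\ge2$, and let $\beta$ be a 1-form on $M$. On $N=M\times\mathbb R^m\times\mathfrak{sl}_m$, with coordinates $(x,y,p)$ and the Euclidean metric, let $\mathcal H$ be the kernel of
$$dy-p\,dx-\tfrac1m\big(\beta(y)+|y|^2\big)\,dx .$$
A graph over $M$ is horizontal exactly when $p$ is the trace-free part of $Dy$ and
$$\operatorname{div}y=\beta(y)+|y|^2 .$$

Take $\Phi$ to be the zero section. Then $L(y,p)=Dy-p-\frac1m\beta(y)I$, so $H^1_+\cong\mathbb R$ everywhere. Every linear map from a hyperplane of $\mathbb C^m$ to $\mathbb C^m$ has a trace-free extension, so $\Phi$ is of finite type. The multipliers are $\lambda=\mu I$ with $d\mu+\mu\beta=0$. Nonzero ones exist on $K$ exactly when $\beta$ is exact on $K$.

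Choose $\beta$ closed but not exact on $K$, for instance the angle form on a ring. By Theorem A, every admissible field supported in $K$ is integrable within $K$.

On a ball $B\subset K$, however, there is a positive multiplier $\mu$. Hence $L$ has no differential right inverse of any order. On $B$ the equation becomes
$$\operatorname{div}(\mu y)=\mu|y|^2,$$
and integration shows that it has no nonzero solution supported in $B$. The linearized equation $\operatorname{div}(\mu y)=0$ has an infinite-dimensional space of such solutions. Each nonzero one is integrable within $K$ but not within $B$. In particular, the hypothesis on multipliers cannot be omitted.

### 8.5. Finite type cannot be omitted

On $\mathbb R^4$, with coordinates $(x_1,x_2,p,z)$, let
$$\mathcal H=\operatorname{span}\{\partial_{x_1}+(x_2p+p^2)\partial_z,\ \partial_p\},$$
and use the filtration $\mathcal H\subset T\mathbb R^4$. Let $M=\{p=z=0\}$. A graph over $M$ has the same degree exactly when $\partial_{x_1}z=x_2p+p^2$.

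Every multiplier satisfies $x_2\lambda=0$, and so is zero. For every test function $\varphi$, the field $(p,z)=(\partial_{x_1}\varphi,x_2\varphi)$ is admissible. Integrating the nonlinear equation along $x_2=0$ forces $p(\cdot,0)=0$ for compactly supported solutions. So this field is not integrable unless $\varphi(\cdot,0)=0$. The same example shows that Theorem C needs its hypothesis on every leaf.
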